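\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\SLt}{\widetilde{SL_2}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{(\mathbb{H}^2\times\mathbb{H}^2)_{red}}
\newcommand{\irr}{(\mathbb{H}^2\times\mathbb{H}^2)_{irr}}

\title{Central elements and the ordering of the $4$-dimensional geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Neofytidis' ordering of the non-hyperbolic aspherical $4$-dimensional Thurston geometries by maps of non-zero degree. The main obstruction is the homomorphism from the center of the fundamental group to the first rational homology. The monotonicity of the Kodaira dimension of geometric $4$-manifolds follows.
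\end{abstract}

\maketitle

\section{Introduction}

Throughout, manifolds are closed, connected and oriented. A manifold $M$ {\em dominates} a manifold $N$ of the same dimension, in symbols $M\geq N$, if some map $M\to N$ has non-zero degree. The idea of comparing manifolds by this transitive relation is due to Gromov; see~\cite{CT}. Wang~\cite{Wang} sorted the aspherical $3$-manifolds into classes according to their geometric pieces and studied domination between these classes. His work was completed by Kotschick and Neofytidis~\cite{KN}. In dimension four, Neofytidis proved the following.

\begin{thm}[{\cite[Theorem 1.1]{Neo}}]\label{t:main}
Let $\X$ and $\Y$ be non-hyperbolic aspherical $4$-dimensional geometries, with the reducible and the irreducible $\Hy^2\times\Hy^2$-manifolds counted separately.
\begin{itemize}
\item[(1)] If Figure~\ref{f:order} contains an oriented path from $\X$ to $\Y$, then each $\Y$-manifold is dominated by some $\X$-manifold.
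\item[(2)] Otherwise, every map from an $\X$-manifold to a $\Y$-manifold has degree zero.
\end{itemize}
\end{thm}

\begin{figure}[ht]
\[
\xymatrix@R=12pt{
\red\ar[r] & \Hy^2\times\R^2\ar[r] & \R^4\\
\Hy^3\times\R\ar[ru]\ar[r]\ar[rd] & Sol^3\times\R & \\
 & \SLt\times\R\ar[r] & Nil^3\times\R}
\]
\[
\irr\qquad Nil^4\qquad Sol_0^4\qquad Sol^4_{m\neq n}\qquad Sol_1^4
\]
\caption{\small The vertices in the bottom row are isolated. Paths of length zero are allowed.}
\label{f:order}
\end{figure}

The proof in~\cite{Neo}, which is also the one outlined in the survey~\cite{NeoSurvey}, compares the geometries largely in pairs. Part (2) there rests on the ordering in dimension three, on the stability of non-domination under products~\cite{KLN} (and so on Thom's realization theorem), on the classification of the geometric $4$-manifolds dominated by products~\cite{NeoIIPP}, and on Margulis' normal subgroup theorem. Hillman~\cite{Hi04,Hi21} obtained parts of the theorem by group-theoretic methods.

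In this paper we prove Theorem~\ref{t:main} without any of these results. No theorem on non-domination is quoted. For a manifold $N$, we consider the homomorphism
\[
Z(\pi_1(N))\longrightarrow H_1(N;\Q)
\]
defined on the center, and write $s(N)$ for the rank of its image and $e(N)$ for the rank of its kernel. These numbers are read off from the usual finite covers of geometric manifolds. One cup product computation (Lemma~\ref{l:circle}) shows that a torus factor $T^k$ in the domain forces $s(N)\geq k$ in the target. Likewise, the fiber of an $\SLt$ factor forces $e(N)\geq1$. This finds all possible targets of $\Hy^3\times\R$, $\Hy^2\times\R^2$ and $\SLt\times\R$ at once, and products of surfaces reduce to the case of $\Hy^2\times\R^2$. The other domains are settled by the Hirsch length or by the first Betti number.

Several ingredients have earlier sources. The constructions for part (1) are the known ones. The Hirsch length argument for solvable domains is in~\cite[Section 4]{Hi21}. Factoring a map through the base of a circle bundle is a standard device, used in~\cite{KN,Neo}, and the study of maps from products through commuting subgroups comes from Kotschick and L\"oh~\cite{KL}. The relatives of Lemma~\ref{l:circle} are discussed after its proof. Our contribution is the observation that this lemma and the pair $(s,e)$ can replace the pairwise comparisons and the results on products.

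For completeness, we also deduce the application to Zhang's Kodaira dimension $\kappa^g$~\cite{Zhang}.

\begin{thm}[{\cite[Theorem 1.2]{Neo}}]\label{t:Kodaira}
Geometric $4$-manifolds with $M\geq N$ satisfy $\kappa^g(M)\geq\kappa^g(N)$.
\end{thm}

\subsection*{Outline}
Section~\ref{s:three} recalls two constructions of maps between $3$-manifolds. Section~\ref{s:geom} describes finite covers of the geometric $4$-manifolds and computes $s$ and $e$. Domains that are products are treated in Section~\ref{s:products}, and the proof of Theorem~\ref{t:main} is completed in Section~\ref{s:proof}. Theorem~\ref{t:Kodaira} is proved in Section~\ref{s:Kodaira}.

\subsection*{Conventions}
The letter $\Sigma$ denotes a surface of genus at least two. Three elementary facts are used without comment. A map of non-zero degree is onto in rational homology, and its image on fundamental groups has finite index. If $M\geq N$, then each finite cover of $N$ is dominated by a finite cover of $M$. Finally, every homomorphism to the fundamental group of an aspherical space is induced by a map, which is unique up to homotopy.

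\section{Two constructions in dimension three}\label{s:three}

The only facts about domination of $3$-manifolds that we need are the following well-known existence statements; compare~\cite{Wang}, and see~\cite{BW} for a stronger form of (a).

\begin{prop}\label{p:three}\
\begin{itemize}
\item[(a)] Each $3$-manifold is dominated by a hyperbolic $3$-manifold.
\item[(b)] Each circle bundle over $T^2$ with non-zero Euler number is dominated by an $\SLt$-manifold.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Myers' theorem~\cite{Myers} and Thurston's hyperbolization theorem~\cite{Thurston}, a $3$-manifold $F$ contains a knot whose complement is complete hyperbolic of finite volume. By Thurston's Dehn filling theorem~\cite[Appendix B]{BP}, the orbifold with underlying space $F$ and cone angle $2\pi/k$ along this knot is hyperbolic for large $k$. Selberg's lemma gives a finite manifold cover of this orbifold. It is a hyperbolic branched cover of $F$, and so it dominates $F$.

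(b) Pull the bundle back along a degree one map $\Sigma\to T^2$. The Euler number is unchanged, so the new total space is an $\SLt$-manifold~\cite{Scott}. It maps to the old one with degree one.
\end{proof}

\section{Finite covers of geometric $4$-manifolds}\label{s:geom}

We first quote the structure of the manifolds in question. For $A\in SL_k(\Z)$, let $T_A$ be the mapping torus of $A\colon T^k\to T^k$, so that $\pi_1(T_A)=\Z^k\rtimes_A\Z$. The matrix $A$ is {\em hyperbolic} if it has no eigenvalue of modulus one. We write $E_B$ for an oriented circle bundle with non-zero Euler number over a surface $B$, and $u$ for the class of its fiber. The class of a factor $S^1$ is denoted by $t$.

\begin{table}[ht]
\centering
{\small
\begin{tabular}{l|l|c|c}
Geometry & Standard manifold & $Z$ & $(s,e)$\\
\hline
$\R^4$ & $T^4$ & $\pi_1(T^4)$ & $(4,0)$\\
$\Hy^2\times\R^2$ & $\Sigma\times T^2$ & $\pi_1(T^2)$ & $(2,0)$\\
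$\SLt\times\R$ & $E_\Sigma\times S^1$ & $\langle t,u\rangle$ & $(1,1)$\\
$Nil^3\times\R$ & $E_{T^2}\times S^1$ & $\langle t,u\rangle$ & $(1,1)$\\
$\Hy^3\times\R$ & $F\times S^1$, with $F$ hyperbolic & $\langle t\rangle$ & $(1,0)$\\
$Sol^3\times\R$ & $T_A\times S^1$, with $A\in SL_2(\Z)$ hyperbolic & $\langle t\rangle$ & $(1,0)$\\
\hline
$Nil^4$ & $T_A$, with $A\in SL_3(\Z)$ unipotent, $(A-I)^2\neq0$ & $\ker(A-I)$ & $(0,1)$\\
$Sol_1^4$ & a mapping torus of $E_{T^2}$, see (i) & $\langle u\rangle$ & $(0,1)$\\
$Sol_0^4$, $Sol^4_{m\neq n}$ & $T_A$, with $A\in SL_3(\Z)$ hyperbolic & $1$ & $(0,0)$\\
$\red$ & $\Sigma_1\times\Sigma_2$ & $1$ & $(0,0)$\\
$\irr$ & $(\Hy^2\times\Hy^2)/\Lambda$, see (ii) & $1$ & $(0,0)$
\end{tabular}}
\vspace{8pt}
\caption{\small Standard manifolds and the centers $Z$ of their fundamental groups.}
\label{table}
\end{table}

\begin{thm}[{\cite[Chapters 8 and 9]{Hillman}, \cite{Scott}, \cite[Chapter V]{Rag}}]\label{t:structure}
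A manifold with one of the geometries of Table~\ref{table} has a finite cover of the form shown in the second column. Here:
\begin{itemize}
\item[(i)] for $Sol_1^4$, the monodromy fixes $u$ and acts on $\pi_1(E_{T^2})/\langle u\rangle=\Z^2$ by a hyperbolic matrix in $SL_2(\Z)$;
\item[(ii)] for $\irr$, the group $\Lambda$ is a torsion-free cocompact lattice in $PSL_2(\R)\times PSL_2(\R)$ whose two projections are injective and have dense image.
\end{itemize}
\end{thm}

We call these covers {\em standard}. Their fundamental groups are polycyclic for the {\em solvable} geometries, which are $\R^4$, $Nil^3\times\R$, $Sol^3\times\R$, $Nil^4$, $Sol_0^4$, $Sol^4_{m\neq n}$ and $Sol_1^4$. We write $h$ for the Hirsch length. It is additive in extensions, and for a torsion-free polycyclic group it equals the cohomological dimension~\cite[Section 8.8]{Gruenberg}.

The fundamental groups of hyperbolic surfaces and $3$-manifolds, and the lattices in (ii), are isomorphic to torsion-free subgroups of $PSL_2(\C)$ that are not virtually abelian. An element of infinite order in $PSL_2(\C)$ has abelian centralizer. Hence, in each of these groups,
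\begin{equation}\label{eq:centralizer}
\text{the centralizer of a non-trivial element is abelian and has infinite index.}
\end{equation}

\begin{lem}\label{l:table}
Let $N$ be standard and $\Lambda=\pi_1(N)$. The subgroup $Z$ of Table~\ref{table} is the center of $\Lambda$, and it contains every element whose centralizer has finite index. The values of $s(N)$ and $e(N)$ are those in the table.
\end{lem}

\begin{proof}
Clearly $Z$ is central. Call an element {\em almost central} if its centralizer has finite index.

Consider first a group $\Z^k\rtimes_A\langle\tau\rangle$, where $A\neq I$ is hyperbolic or unipotent, and let $v\tau^j$ be almost central, with $v\in\Z^k$. Then $A^j$ fixes a subgroup of finite index in $\Z^k$, so $A^j=I$ and $j=0$. Also $v$ commutes with $\tau^r$ for some $r\geq1$, that is, $A^rv=v$. Since $I+A+\dots+A^{r-1}$ is invertible over $\Q$, we get $v\in\ker(A-I)$.

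This settles $Nil^4$ and $Nil^3\times\R$, whose groups have this form with $A$ unipotent, and $\R^4$ is trivial. In every other row, $\Lambda/Z$ is a group $\Z^k\rtimes_A\Z$ with $A$ hyperbolic, a group satisfying~\eqref{eq:centralizer}, or a product of two groups satisfying~\eqref{eq:centralizer}. So $\Lambda/Z$ has no non-trivial almost central element, and the almost central elements of $\Lambda$ lie in $Z$.

Finally, circle and torus factors inject into $H_1(N;\Q)$. The class $u$ vanishes there, because the Euler number is non-zero. For $Nil^4$, the rank one group $\ker(A-I)$ lies in $(A-I)\Q^3$, so it vanishes there as well.
\end{proof}

\begin{lem}\label{l:commuting}
Let $N$ be standard, with geometry other than $\red$. If two subgroups $P$ and $Q$ of $\Lambda=\pi_1(N)$ commute elementwise, then one of them is virtually abelian.
\end{lem}

\begin{proof}
Recall that a group is abelian if its quotient by a central subgroup is cyclic.

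Suppose that the geometry is not solvable, so that $\Lambda/Z$ satisfies~\eqref{eq:centralizer}. If $P\subset Z$, then $P$ is abelian. Otherwise, the image of $Q$ in $\Lambda/Z$ is abelian. For $\irr$ this image is $Q$ itself. In the other cases it is cyclic, being an abelian subgroup of the group of a closed hyperbolic manifold. Either way, $Q$ is abelian.

Suppose that the geometry is solvable. The group $C=P\cap Q$ is central in $PQ$, and $PQ/C\cong P/C\times Q/C$. Thus
\[
h(P/C)+h(Q/C)+h(C)\leq h(\Lambda)=4.
\]
If neither $P$ nor $Q$ is virtually abelian, then neither $P/C$ nor $Q/C$ is virtually cyclic, so the first two terms are at least two. This forces $h(P)=2$. But a polycyclic group of Hirsch length two is virtually $\Z^2$, a contradiction.
\end{proof}

The vanishing in the next lemma goes back to Matsushima and Shimura~\cite{MS}. We include the classical argument with holomorphic forms.

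\begin{lem}\label{l:betti}
A standard manifold $N$ has $b_1(N)=0$ if and only if its geometry is $\irr$.
\end{lem}

\begin{proof}
The other standard manifolds are bundles over $S^1$ or products $\Sigma_1\times\Sigma_2$, so they have $b_1>0$. Let $N=(\Hy^2\times\Hy^2)/\Lambda$ be as in (ii). It is a compact K\"ahler surface, so its holomorphic $1$-forms are closed and form a space of dimension $b_1(N)/2$. Such a form lifts to $\varphi_1\,dz_1+\varphi_2\,dz_2$. Each summand is $\Lambda$-invariant, so it descends to $N$ and is closed. Hence $\varphi_i$ depends only on $z_i$. The form $\varphi_i(z_i)\,dz_i$ on $\Hy^2$ is invariant under a dense subgroup of $PSL_2(\R)$, and so under the whole group. Since this includes the rotations about every point, $\varphi_i=0$.
\end{proof}

For the solvable geometries we will also use Wall's uniqueness theorem.

\begin{thm}[{\cite[Theorem 10.1]{Wall}, \cite{Kotschick}}]\label{t:Wall}
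The geometry of a geometric $4$-manifold is determined by its homotopy type.
\end{thm}

\section{Products as domains}\label{s:products}

\subsection{Circle factors}

The following lemma is the main step. It holds in all dimensions.

\begin{lem}\label{l:circle}
Let $N$ be an aspherical $n$-manifold and $f\colon F\times S^1\to N$ a map of non-zero degree. If $z=f_*(t)$ is central in $\pi_1(N)$, then $z$ is non-zero in $H_1(N;\Q)$.
\end{lem}

\begin{proof}
Since $z$ is central, $(\gamma,k)\mapsto\gamma z^k$ is a homomorphism $\pi_1(N)\times\Z\to\pi_1(N)$. It is induced by a map $\mu\colon N\times S^1\to N$ whose restriction to $N$ is homotopic to the identity. Let $g$ be the restriction of $f$ to $F$. Then $f\simeq\mu\circ(g\times\id)$, because both maps induce the same homomorphism on $\pi_1$.

We use rational cohomology. Let $\theta\in H^1(S^1)$ and $\omega\in H^n(N)$ be the orientation classes, and write
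\[
\mu^*\omega=\omega\times1+\eta\times\theta,\qquad\eta\in H^{n-1}(N).
\]
As $\dim F=n-1$, we have $0\neq f^*\omega=g^*\eta\times\theta$. So $\eta\neq0$, and Poincar\'e duality gives $\alpha\in H^1(N)$ with $\alpha\cup\eta\neq0$. Now $\mu^*\alpha=\alpha\times1+\alpha(z)\,(1\times\theta)$, while $\alpha\cup\omega=0$ for dimension reasons. Therefore
\[
0=\mu^*\alpha\cup\mu^*\omega=\bigl(\alpha\cup\eta+(-1)^n\alpha(z)\,\omega\bigr)\times\theta,
\]
and so $\alpha(z)\neq0$.
\end{proof}

The map $\mu$ is Gottlieb's~\cite{Gottlieb}, and the last display is the Leibniz rule for the associated derivation of $H^*(N)$, a familiar tool in the study of circle actions; see~\cite{LO}. Related results for targets that are circle bundles are~\cite[Lemma 1]{KN} and~\cite[Theorem C]{NeoIIPP}. A splitting statement for $4$-dimensional targets appears in~\cite[Lemma 4]{Hi21}. Its proof takes the splitting of the fundamental group as its starting point, whereas Lemma~\ref{l:circle} produces the finite index subgroup $\ker(\alpha)\times\langle z\rangle$.

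\begin{cor}\label{c:torus}
If $N$ is standard and $F\times T^k\geq N$, then $s(N)\geq k$.
\end{cor}

\begin{proof}
The image of $\Z^k=\pi_1(T^k)$ commutes with the image of $\pi_1(F\times T^k)$, which has finite index. So it is central, by Lemma~\ref{l:table}. If $\Z^k\to H_1(N;\Q)$ is not injective, then its kernel contains a primitive vector. This vector is the class of the last factor in some decomposition $T^k=T^{k-1}\times S^1$, contrary to Lemma~\ref{l:circle}.
\end{proof}

\subsection{The four non-solvable product domains}

\begin{prop}\label{p:products}
Let $N$ be a standard manifold.
\begin{itemize}
\item[(a)] If $F\times S^1\geq N$, then the geometry of $N$ is one of the first six in Table~\ref{table}.
\item[(b)] If $\Sigma\times T^2\geq N$, then it is $\Hy^2\times\R^2$ or $\R^4$.
\item[(c)] If $E_\Sigma\times S^1\geq N$, then it is $\SLt\times\R$ or $Nil^3\times\R$.
\item[(d)] If $\Sigma_1\times\Sigma_2\geq N$, then it is $\red$, $\Hy^2\times\R^2$ or $\R^4$.
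\end{itemize}
\end{prop}

\begin{proof}
Let $f$ be the map of non-zero degree. In (a) and (b), Corollary~\ref{c:torus} gives $s(N)\geq1$ and $s(N)\geq2$ respectively, and the claims are read off from the table.

(c) Again $s(N)\geq1$. The element $f_*(u)$ is central by Lemma~\ref{l:table}, and it vanishes in $H_1(N;\Q)$ because $u$ is rationally null-homologous. It is not trivial: otherwise $f_*$ would factor through $\pi_1(\Sigma\times S^1)$, and $f$ would factor up to homotopy through the $3$-manifold $\Sigma\times S^1$. Since $\pi_1(N)$ is torsion-free, $e(N)\geq1$. Only the two stated rows have both $s\geq1$ and $e\geq1$.

(d) Suppose that the geometry is not $\red$. By Lemma~\ref{l:commuting}, one of the two factors, say $\Sigma_1$, has virtually abelian image in $\pi_1(N)$. After we replace $\Sigma_1$ by a finite cover, this image is isomorphic to some $\Z^k$. It commutes with the image of $\pi_1(\Sigma_2)$, so $f$ is homotopic to a composite
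\[
\Sigma_1\times\Sigma_2\xrightarrow{\ c\times\id\ }T^k\times\Sigma_2\xrightarrow{\ g\ }N.
\]
The class $c_*[\Sigma_1]$ is a linear combination of the classes of the coordinate $2$-tori in $T^k$. Hence, for one of these tori, the restriction of $g$ to $T^2\times\Sigma_2$ has non-zero degree. Now apply (b).
\end{proof}

\section{Ordering the geometries}\label{s:proof}

We now prove Theorem~\ref{t:main}.

\medskip
\noindent{\em Proof of existence.}
Domination is transitive and finite coverings have non-zero degree. So it suffices to consider a single arrow and a standard target. A degree one map $\Sigma\to T^2$ gives $\Sigma\times\Sigma\geq\Sigma\times T^2\geq T^4$, which accounts for the top row of Figure~\ref{f:order}. The three arrows leaving $\Hy^3\times\R$ and the arrow leaving $\SLt\times\R$ are obtained by multiplying the maps of Proposition~\ref{p:three} by the identity of $S^1$.

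\medskip
\noindent{\em Proof of non-existence.}
Let $f\colon M\to N$ be a map of non-zero degree from an $\X$-manifold to a $\Y$-manifold. We have to find a path from $\X$ to $\Y$. Passing to finite covers, first of $N$ and then of $M$, we may assume that both manifolds are standard. There are three cases.

\smallskip
{\em Case 1: $\X$ is solvable.} The image of $f_*$ is the fundamental group of a finite cover $N'$ of $N$. Both $\pi_1(M)$ and its quotient $\pi_1(N')$ are torsion-free polycyclic groups of cohomological dimension four, so both have Hirsch length four. Thus $\ker(f_*)$ is finite, and hence trivial. So $M\simeq N'$, and $\Y=\X$ by Theorem~\ref{t:Wall}. (In particular, the theorem also holds if each geometry in the family $Sol^4_{m\neq n}$ is given its own vertex.)

\smallskip
{\em Case 2: $\X=\irr$.} Then $b_1(N)\leq b_1(M)=0$, and so $\Y=\X$, by Lemma~\ref{l:betti}.

\smallskip
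{\em Case 3: $\X$ is $\Hy^3\times\R$, $\Hy^2\times\R^2$, $\SLt\times\R$ or $\red$.} The lists in parts (a), (b), (c) and (d) of Proposition~\ref{p:products}, respectively, consist exactly of the vertices that can be reached from $\X$.

\smallskip
This completes the proof of Theorem~\ref{t:main}.\qed

\section{Monotonicity of the Kodaira dimension}\label{s:Kodaira}

Zhang~\cite{Zhang} assigns the following values of $\kappa^g$ to the $4$-dimensional geometries:
\begin{center}
\begin{tabular}{rl}
$-\infty$: & the non-aspherical geometries, $Sol_0^4$, $Sol_1^4$;\\
$0$: & $\R^4$, $Nil^3\times\R$, $Nil^4$, $Sol^3\times\R$, $Sol^4_{m\neq n}$;\\
$1$: & $\Hy^2\times\R^2$, $\SLt\times\R$, $\Hy^3\times\R$;\\
$2$: & $\Hy^2\times\Hy^2$, $\Hy^4$, $\Hy^2(\C)$.
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{t:Kodaira}]
Suppose that $M\geq N$ and $\kappa^g(M)<\kappa^g(N)$. Then $N$ is aspherical. If $M$ were not aspherical, then a finite cover of $M$ would have the fundamental group of a point, a circle or an aspherical surface~\cite[Chapters 10--12]{Hillman}. Every map from this cover to $N$ would factor through that space and have degree zero. So $M$ is aspherical, and it is not hyperbolic because $\kappa^g(M)\leq1$.

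Since $\kappa^g$ does not increase along the arrows of Figure~\ref{f:order}, Theorem~\ref{t:main} shows that $N$ is real or complex hyperbolic. The argument of Case 1 applies to this target as well, so the geometry of $M$ is not solvable. Hence $M$ is finitely covered by a product $F\times S^1$, which maps with non-zero degree and $\pi_1$-surjectively to a finite cover $N'$ of $N$. By Lemma~\ref{l:circle}, the center of $\pi_1(N')$ is non-trivial. This is impossible for a closed manifold of negative curvature.
\end{proof}

\end{document}
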